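\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\tr}{\mathrm{tr}}

\title{The Law Of A Homogeneous Polynomial In Gaussian Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix integers $n\geq 2$ and $d\geq 3$. Let $X$ be a standard Gaussian vector in $\R^n$, and let $P$ be a real form of degree $d$ in $n$ variables. The law of $P(X)$ is unchanged when $P$ is composed with an orthogonal transformation. This paper is about the converse: does the law of $P(X)$ determine $P$ up to an orthogonal transformation?

For quadratic forms the answer is yes, since the eigenvalues can be read from the characteristic function. In higher degree the question goes back to Gr\"unbaum \cite{Gr}, who studied cubic forms in two variables in 1975. Some hypothesis is needed even there, because $x_1^3+x_1x_2^2$ and $x_1^3-3x_1x_2^2$ have the same law. The question has returned as the identifiability problem for polynomial generative models. Chen, Li, Li and Zhang \cite{CLLZ} solved that problem, with algorithms, for smoothed polynomial maps which have many more outputs than inputs and whose components are quadratic or of low rank. We know of no earlier answer for a single general form when $(n,d)\neq(2,3)$. We give one for all $n$ and $d$, under an explicit condition on $P$ and with no condition on the form to which $P$ is compared.

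More precisely, let $V$ be the space of complex forms of degree $d$ in $n$ variables. For $P\in V$ put
$$
q=x_1^2+\cdots+x_n^2,\qquad W=W_P=\frac q2-P.
$$
Recall that $P$ is nonsingular if $\nabla P$ vanishes only at the origin of $\C^n$. In that case $W$ has $\mu=(d-1)^n$ complex critical points, counted with multiplicity. If $d$ is even, the nonzero ones come in pairs $\pm\xi$ with the same critical value. Hence $W$ has at most $\nu$ critical values, where
$$
\nu=\mu\ \mbox{ if $d$ is odd},\qquad \nu=\frac{\mu+1}{2}\ \mbox{ if $d$ is even}.
$$
We call $P$ \emph{simple} if it is nonsingular and $W$ has exactly $\nu$ critical values. The simple forms make up a dense Zariski open subset of $V$ (Lemma \ref{dense}), so almost every real form is simple. For example, $\sum a_jx_j^3$ is simple when the $a_j$ are nonzero and the $2^n$ subset sums of the numbers $a_j^{-2}$ are distinct.

\begin{thm}\label{real}
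Let $P$ be a simple real form of degree $d\geq 3$ in $n\geq 2$ variables, and let $Q$ be any real form in $n$ variables. If $P(X)$ and $Q(X)$ have the same law, then $Q=P\circ A$ for some $A\in O(n,\R)$.
\end{thm}

The proof uses only the moments $m_k(P)=\E[P(X)^k]$. These are polynomials on $V$, and the statement behind Theorem \ref{real} is algebraic.

\begin{thm}\label{complex}
Let $P,Q\in V$, with $P$ simple. If $m_k(P)=m_k(Q)$ for all $k\geq1$, then $Q=P\circ A$ for some $A\in O(n,\C)$.
\end{thm}

Up to a positive constant, $m_k(P)$ is the integral of $P^k$ over the unit sphere. So a simple real form is also determined by its value distribution on the sphere. By the Hilbert basis theorem, a finite number of moments, depending only on $n$ and $d$, is enough in Theorem \ref{complex}. In characteristic zero, invariants which separate general orbits generate the field of invariants (\cite{PV}, Lemma 2.1). Thus we obtain

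\begin{cor}
The moments $m_1,m_2,\ldots$ generate the field $\C(V)^{O(n)}$ of rational orthogonal invariants of forms of degree $d$.
\end{cor}

We also deduce identifiability for general homogeneous polynomial maps with any number of outputs. A vector $x\in\C^n$ is called isotropic if $x\neq0$ and $q(x)=0$.

\begin{cor}\label{maps}
Let $P_1,\ldots,P_r,Q_1,\ldots,Q_r$ be real forms of degree $d$ in $n$ variables. Assume that $P_1$ is simple, and that for $j\geq2$ and $(s,s')\in\C^2-\{0\}$ the gradient of $sP_1+s'P_j$ vanishes at no isotropic vector. If $(P_j(X))_j$ and $(Q_j(X))_j$ have the same joint law, then there is one $A\in O(n,\R)$ with $Q_j=P_j\circ A$ for all $j$. The assumptions hold for $(P_1,\ldots,P_r)$ in a dense Zariski open set.
\end{cor}

Without a hypothesis on $P$, the law does not even determine $P$ up to finitely many choices.

\begin{thm}\label{families}
For every $d\geq3$ and $n\geq8$ there is a continuous one-parameter family of real forms of degree $d$ in $n$ variables which have the same law and are pairwise orthogonally inequivalent.
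\end{thm}

We do not classify the non-simple forms which share a law.

Here are the main ideas. The generating series of the moments is the stationary phase expansion at the origin of the integral $\int e^{-W/\theta}dx$. It is a formal solution of a connection $G$ on the $\theta$-line, which comes from the Fourier transform of the Gauss--Manin system of $W$. We show that $G$ is irreducible when $P$ is simple, so that this one solution determines all of $G$. The connection has two singular points. The point $\theta=0$ records the algebra of functions on the critical set of $W$. The point $\theta=\infty$ records which of these functions are given by polynomials of low degree. Together they locate the critical points in $\C^n$, and these determine $P$. If the second form $Q$ is singular, we perturb it so that a critical value escapes to infinity. The Borel transform of the moment series then has too few singularities.

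The connection $G$ and its two local structures are classical; see Malgrange \cite{Ma}, Pham \cite{Ph} and Sabbah \cite{Sa}. We prove the facts about them that we use, apart from the formal stationary phase expansion. Irreducibility is an analogue of the connectedness of Dynkin diagrams of singularities \cite{AGV}, but our proof is algebraic and allows for the symmetry $x\mapsto-x$. Recovering a polynomial from its Jacobian algebra is the method of Donagi's generic Torelli theorem \cite{Do}. As in that theorem (see also \cite{Vo}), degree $4$ needs a separate argument. That critical values and monodromy determine a function is known for the unfoldings of simple and simple elliptic singularities, by work of Looijenga, Deligne, and Hertling and Roucairol \cite{HR}. The idea of reaching complex critical values by continuing a moment series appears in the work of Duistermaat and van der Kallen \cite{DK}.

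Section 2 studies the connection $G$. Section 3 proves Theorem \ref{complex} when $Q$ is nonsingular. Section 4 shows that $Q$ cannot be singular, and completes the proofs of Theorem \ref{real} and Corollary \ref{maps}. Section 5 treats degenerate forms and proves Theorem \ref{families}.

\section{The moment series via Fourier transform}

Let $P\in V$ be nonsingular. Write $W_j=\partial_jW=x_j-\partial_jP$, and let $C=C_P$ be the critical set of $W$. Euler's identity gives
\begin{equation}\label{euler}
W=\frac1d\sum_jx_jW_j+\Big(\frac12-\frac1d\Big)q.
\end{equation}
If $d$ is odd, we call every polynomial \emph{admissible} and put $\bar C=C$. If $d$ is even, we call a polynomial admissible when it is even in $x$, and put $\bar C=C/\{\pm1\}$. Let $J$ be the admissible part of $\C[x]/(W_1,\ldots,W_n)$. If $P$ is simple, then $C$ has $\mu$ points. They are therefore all nondegenerate, $J$ is the algebra of functions on $\bar C$, and $W$ is injective on $\bar C$.

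Let $\theta$ be a new variable. Define $G_0$ to be the admissible part of
$$
\C[x,\theta]\Big/\sum_j(W_j-\theta\partial_j)\C[x,\theta],
$$
and put $G=G_P=G_0\otimes_{\C[\theta]}\C(\theta)$. Then $G_0/\theta G_0=J$. The operator
$$
D=\theta^2\partial_\theta+W
$$
preserves the relations, as one sees by conjugating with $e^{-W/\theta}$. It acts on $G_0$, and $\theta^{-2}D$ is a connection on $G$. A $\C(\theta)$-linear map which commutes with $D$ will be called horizontal. The goal of this section is the following result.

\begin{thm}\label{main}
Let $P$ be simple.

1) The connection $G_P$ is irreducible of dimension $\nu$.

2) Let $Q\in V$ be nonsingular, with $m_k(Q)=m_k(P)$ for all $k$. Then $Q$ is simple, and $W_Q$ has the same critical values as $W_P$.

3) In this situation, let $\xi\mapsto\xi'$ be the bijection $\bar C_P\to\bar C_Q$ which preserves critical values. For every admissible $B\in\C[x]$ there is an admissible $\phi(B)\in\C[x]$ such that
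$$
\deg\phi(B)\leq\deg B,\qquad \phi(B)(\xi)=B(\xi')\quad\mbox{for all }\xi\in\bar C_P.
$$
\end{thm}

We start with the algebra. The forms $\partial_jP$ are a regular sequence. Choose forms $B_1=1,B_2,\ldots,B_\mu$, of degrees $b_l$, which give a basis of $\C[x]/(\partial_1P,\ldots,\partial_nP)$. This ring has Hilbert series $(1+T+\cdots+T^{d-2})^n$, so exactly $\nu$ of the $B_l$ are admissible. We number them $B_1,\ldots,B_\nu$. Give each $x_j$ degree $1$, and give $\theta$ degree $d$.

\begin{lem}\label{division}
Every $A\in\C[x]$ of degree at most $a$ can be written as
$$
A=\sum_lc_l(\theta)B_l+\sum_j(W_j-\theta\partial_j)a_j,
$$
where $c_l\in\C[\theta]$ and $a_j\in\C[x,\theta]$, each $c_lB_l$ has degree at most $a$, and each $a_j$ has degree at most $a-d+1$. If $A$ is admissible, only $B_1,\ldots,B_\nu$ are needed.
\end{lem}

{\bf Proof.} We may assume that $A$ is homogeneous of degree $a$. Then $A$ is a combination of the $B_l$ of degree $a$, plus a sum $\sum a_j\partial_jP$ with $a_j$ homogeneous of degree $a-d+1$. We have
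$$
a_j\partial_jP=-(W_j-\theta\partial_j)a_j+x_ja_j-\theta\,\partial_ja_j.
$$
Here $x_ja_j$ has degree $a-d+2<a$ and $\partial_ja_j$ has degree $a-d$. Induction on $a$ gives the first assertion. For the second, average over $x\mapsto\pm x$.\hfill$\Box$

\bigskip

Thus $B_1,\ldots,B_\nu$ generate $G_0$. Setting $\theta=0$ and using B\'ezout's theorem, we see that $B_1,\ldots,B_\mu$ are a basis of $\C[x]/(W_1,\ldots,W_n)$. In particular $\dim J=\nu$. The image $F_a\subset J$ of the admissible polynomials of degree at most $a$ is spanned by the admissible $B_l$ with $b_l\leq a$.

\begin{cor}\label{vanish}
Let $P$ be simple. No nonzero form of degree at most $d-1$ vanishes on $C$. A form of degree $d$ which vanishes on $C$ equals $v(P)$, where $v$ is a linear vector field with skew-symmetric matrix.
\end{cor}

{\bf Proof.} The ideal $(W_1,\ldots,W_n)$ is radical. By Lemma \ref{division} with $\theta=0$, a form $M$ of degree $a$ vanishing on $C$ equals $\sum a_j(x_j-\partial_jP)$, with $\deg a_j\leq a-d+1$. If $a\leq d-1$, the $a_j$ are constants. Unless they all vanish, the sum has nonzero components in the two degrees $1$ and $d-1$, which is impossible. If $a=d$, the component of degree $1$ shows that the $a_j$ are linear forms. The component of degree $2$ then gives $\sum a_jx_j=0$, and $M=-\sum a_j\partial_jP$.\hfill$\Box$

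\bigskip

We now look at $\theta=0$. Let $\xi$ be a nondegenerate critical point, and write $W(\xi+y)=W(\xi)+\frac12y^THy+R(y)$, with $R$ of order at least $3$. Let $\E_H$ be the Gaussian expectation on polynomials in $y$ with covariance $H^{-1}$, defined by Wick's rule. For $A\in\C[x,\theta]$ put
$$
Z_\xi(A)=\theta^{n/2}e^{-W(\xi)/\theta}\,
\E_H\Big[A(\xi+\theta^{1/2}y,\theta)\exp\big(-\theta^{-1}R(\theta^{1/2}y)\big)\Big].
$$
Up to a constant factor, this is the formal stationary phase expansion of $\int Ae^{-W/\theta}dx$ at $\xi$. It takes values in $\theta^{n/2}e^{-W(\xi)/\theta}\C[[\theta]]$. It obeys the rules of integration by parts and of differentiation under the integral sign. So it extends $\C(\theta)$-linearly to $G$, and
\begin{equation}\label{phase}
Z_\xi(Dg)=\theta^2\partial_\theta Z_\xi(g),\qquad
Z_\xi(A)=\theta^{n/2}e^{-W(\xi)/\theta}\big(A(\xi,0)+O(\theta)\big).
\end{equation}
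The origin is always a nondegenerate critical point, and
\begin{equation}\label{moments}
Z_0(1)=\theta^{n/2}\sum_{k\geq0}\frac{m_k(P)}{k!}\,\theta^{k(d-2)/2}.
\end{equation}
Only integral exponents occur in the sum, since $m_k(P)=0$ when $kd$ is odd.

If $P$ is simple, the matrix $(B_l(\xi))$, with $l\leq\nu$ and $\xi$ running over representatives of $\bar C$, is invertible. By (\ref{phase}), $B_1,\ldots,B_\nu$ are then a basis of $G_0$ over $\C[\theta]$.

Next we look at $\theta=\infty$. Suppose that $P$ is nonsingular and that $B_1,\ldots,B_\nu$ are a basis of $G$. For $c\in\C(\theta)$, let $\deg_\theta c$ be the degree of the numerator minus that of the denominator. Define
$$
\deg\Big(\sum_lc_lB_l\Big)=\max_l\,(d\deg_\theta c_l+b_l).
$$
In $G_0$ we have $\sum_jx_jW_jB_l=\theta\sum_j\partial_j(x_jB_l)=\theta(b_l+n)B_l$. So (\ref{euler}) gives
$$
\theta^{-1}DB_l=\frac{b_l+n}{d}B_l+\Big(\frac12-\frac1d\Big)\theta^{-1}qB_l.
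$$
By Lemma \ref{division}, the last term has degree at most $b_l+2-d<b_l$. It follows from the Leibniz rule that
\begin{equation}\label{infinity}
\deg\Big(\theta^{-1}Dg-\frac{a+n}{d}\,g\Big)<a\qquad\mbox{for every }g\in G\mbox{ of degree }a.
\end{equation}
Define the degree on $\wedge^rG$ in the same way, giving $B_{l_1}\wedge\cdots\wedge B_{l_r}$ the degree $b_{l_1}+\cdots+b_{l_r}$. Then (\ref{infinity}) holds on $\wedge^rG$, with $rn$ in place of $n$.

\begin{lem}\label{degree}
Let $P$ and $Q$ be nonsingular, with $\dim G_P=\dim G_Q=\nu$. A horizontal map $\Phi:G_Q\to G_P$ does not increase degrees.
\end{lem}

{\bf Proof.} Assume $\Phi\neq0$. Let $e$ be the maximum of $\deg\Phi(g)-\deg g$ over the chosen basis of $G_Q$. Then $\deg\Phi(g)\leq\deg g+e$ for all $g$. Take $g$ for which equality holds, and put $a=\deg g$. Applying (\ref{infinity}) to $g$ and to $\Phi(g)$, we find that both
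$$
\theta^{-1}D\Phi(g)-\frac{a+n}{d}\Phi(g)\quad\mbox{and}\quad
\theta^{-1}D\Phi(g)-\frac{a+e+n}{d}\Phi(g)
$$
have degree less than $a+e$. Their difference is $(e/d)\Phi(g)$, so $e=0$.\hfill$\Box$

\begin{prop}\label{irreducible}
If $P$ is simple, then $G$ is irreducible.
\end{prop}

{\bf Proof.} Suppose that $N\subset G$ is a $D$-stable subspace of dimension $r$, with $0<r<\nu$. Then $N_0=N\cap G_0$ is a $D$-stable direct summand of $G_0$. Its reduction $U=N_0/\theta N_0\subset J$ is stable under multiplication by $W$. Since $W$ is injective on $\bar C$, the space $U$ consists of the functions supported on some subset $S\subset\bar C$ with $r$ elements.

Let $g_1,\ldots,g_r$ be a basis of $N_0$, and let $\omega=g_1\wedge\cdots\wedge g_r$. Then $D\omega=h\omega$ for some $h\in\C[\theta]$. Put $T=\sum_{\xi\in S}W(\xi)$. By (\ref{phase}),
$$
\det\big(Z_\xi(g_k)\big)_{\xi\in S,\,k\leq r}=\theta^{rn/2}e^{-T/\theta}u(\theta),\qquad u(0)\neq0.
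$$
Taking logarithmic derivatives gives $h=T+\frac{rn}{2}\theta+O(\theta^2)$. On the other hand, (\ref{infinity}) shows that $h/\theta$ tends to $(\deg\omega+rn)/d$ as $\theta\to\infty$. Hence $h$ is linear and
$$
\deg\omega=\frac{r\sigma}{2},\qquad\mbox{where }\sigma=n(d-2).
$$
Let $\alpha_1\leq\cdots\leq\alpha_r$ be the jumps of the filtration $U\cap F_a$ of $U$, counted with multiplicity. The reduction of $\omega$ modulo $\theta$ spans $\wedge^rU$, so it has degree $\sum\alpha_k$. Therefore
\begin{equation}\label{upper}
\sum_k\alpha_k\leq\frac{r\sigma}{2}.
\end{equation}

Let $\beta_1\leq\cdots\leq\beta_r$ be the jumps of the filtration of $\C^S$ by the restrictions $F_a|_S$. Restriction $U\to\C^S$ is a filtered bijection, so $\beta_k\leq\alpha_k$ for all $k$. Moreover $\beta_1=0<\alpha_1$, because $U$ contains no nonzero constant. Thus $\sum\beta_k<\sum\alpha_k$.

The Euler--Jacobi theorem (\cite{GH}, Section 5.2) says that
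$$
\sum_{\xi\in C}\frac{A(\xi)}{\det(\partial_i\partial_jW)(\xi)}=0\qquad\mbox{if }\deg A<\sigma.
$$
It applies because the equations $W_j=0$ have degree $d-1$, simple solutions, and no solution at infinity. The Hessian determinant is admissible. So this sum, applied to products, defines a perfect pairing $U\times\C^S\to\C$, in which $U\cap F_a$ is orthogonal to $F_b|_S$ whenever $a+b<\sigma$. Subspaces of dimensions $k$ and $r+1-k$ cannot be orthogonal. Hence $\alpha_k+\beta_{r+1-k}\geq\sigma$ for every $k$. We conclude that
$$
2\sum_k\alpha_k>\sum_k\alpha_k+\sum_k\beta_k\geq r\sigma,
$$
which contradicts (\ref{upper}).\hfill$\Box$

\bigskip

We can now finish the proof of Theorem \ref{main}. Part 1) has been proved. The kernel of $Z_0$ on $G_P$ is a proper $D$-stable subspace, so $Z_0$ is injective on $G_P$. By irreducibility, $Z_0(G_P)$ is the span over $\C(\theta)$ of the series (\ref{moments}) and its derivatives. The series is the same for $Q$, so $Z_0(G_Q)\supset Z_0(G_P)$. Since $\dim G_Q\leq\nu$, the two spaces are equal, $\dim G_Q=\nu$, and $Z_0$ is injective on $G_Q$. We obtain a horizontal isomorphism
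$$
\Phi:G_Q\to G_P,\qquad\Phi(1)=1.
$$
The lattice $G_{Q,0}$ is generated by $\nu$ elements, so it is free on them.

Let $\xi\in C_P$ and $t=W_P(\xi)$. For $g\in G_{Q,0}$, consider the Laurent series $\theta^{-n/2}e^{t/\theta}Z_\xi(\Phi g)$. Let $\theta^k$ be the lowest power of $\theta$ that occurs as $g$ varies, and let $\lambda(g)$ be its coefficient. Then $\lambda$ is a nonzero linear form on $J_Q=G_{Q,0}/\theta G_{Q,0}$. By (\ref{phase}) it satisfies $\lambda(W_Qg)=t\lambda(g)$. So $t$ is a critical value of $W_Q$. This holds for $\nu$ distinct values of $t$, which proves part 2).

Since $Q$ is simple, $\lambda$ is a nonzero multiple of evaluation at $\xi'$. In particular $\lambda(1)\neq0$. As $\Phi(1)=1$, it follows that $k=0$ and $\lambda(1)=1$. Thus, for admissible $B\in\C[x]$,
\begin{equation}\label{match}
Z_\xi(\Phi B)=\theta^{n/2}e^{-t/\theta}\big(B(\xi')+O(\theta)\big).
\end{equation}
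Write $\Phi B=\sum c_l(\theta)B_l$ in $G_P$. Since the matrix $(B_l(\xi))$ is invertible, (\ref{phase}) and (\ref{match}) show that the $c_l$ are regular at $0$. They are regular on $\C^*$ too, since the matrix of $\Phi$ satisfies a linear differential system with no singularity there. So the $c_l$ are polynomials. By Lemmas \ref{division} and \ref{degree}, $c_l=0$ whenever $b_l>\deg B$. The polynomial $\phi(B)=\sum c_l(0)B_l$ has the properties stated in part 3). The theorem is proved.

\section{Recovering the form from its critical points}

We first check that simple forms exist.

\begin{lem}\label{dense}
The simple forms make up a dense Zariski open subset of $V$.
\end{lem}

{\bf Proof.} Over the set of nonsingular forms, the critical scheme of $W$ is finite and flat. So the characteristic polynomial $\chi_P$ of multiplication by $W$ on $J$ has coefficients which are regular functions of $P$. Its roots are the critical values, and $P$ is simple exactly when $\chi_P$ has no multiple root. This is an open condition.

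For $P=\frac1d\sum x_j^d$, all critical points of $W$ are nondegenerate, and their coordinates are $0$ or $(d-2)$-th roots of unity. Near this form, the critical value attached to a critical point $\xi$ is a holomorphic function on $V$, with differential $R\mapsto-R(\xi)$. If two distinct critical points $\xi,\eta$ give the same differential, then $\eta=\zeta\xi$ with $\zeta^d=1$. Also $\zeta^{d-2}=1$, so $\zeta=-1$ and $d$ is even. Hence a general nearby form is simple.\hfill$\Box$

\bigskip

In the rest of this section $P$ is simple, and $Q$ is a nonsingular form with the same moments. By Theorem \ref{main}, $Q$ is simple. The origin corresponds to the origin under $\xi\mapsto\xi'$, since it is the only critical point with critical value $0$.

\begin{prop}\label{linear}
Suppose that $(n,d)\neq(2,4)$. There is a linear map $A$ of $\C^n$ such that $A\xi$ represents $\xi'$ for every $\xi\in C_P$.
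\end{prop}

{\bf Proof.} If $d$ is odd, apply part 3) of Theorem \ref{main} to the coordinate functions. The polynomials $\phi(x_j)$ have degree at most $1$ and vanish at the origin. They define $A$.

Let $d$ be even, and put $Y_{jk}=\phi(x_jx_k)$. These polynomials are even, have degree at most $2$ and vanish at the origin, so they are quadratic forms. The symmetric matrix $Y=(Y_{jk})$ satisfies
$$
Y(\xi)=\xi'\xi'^T\qquad(\xi\in C_P).
$$
No nonzero quadratic form vanishes on $C_Q$, by Corollary \ref{vanish}. Hence the $Y_{jk}$ with $j\leq k$ are linearly independent. The $2\times2$ minors of $Y$ are quartic forms vanishing on $C_P$. We claim that they are zero. For $d\geq6$ this follows from Corollary \ref{vanish}.

Suppose that $d=4$ and $n\geq3$. Take a $2\times3$ submatrix of $Y$, with rows $R$ and $R'$. By Corollary \ref{vanish}, its vector of minors is
$$
R\times R'=(v_1(P),v_2(P),v_3(P)),
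$$
where the $v_a$ are skew-symmetric linear vector fields. The vector field $w=\sum R_av_a$ has cubic coefficients and kills both $P$ and $q$. The cubics $\partial_jP$ form a regular sequence, so $w=K\nabla P$ for a constant skew-symmetric matrix $K$. Now $w(q)=0$ gives $\langle Kx,\nabla P\rangle=0$. A regular sequence of cubics has no linear syzygy, so $K=0$. Thus $\sum R_av_a=0$, and likewise $\sum R'_av_a=0$.

If $R\times R'\neq0$, these two relations are independent over $\C(x)$. Then the $v_a$ are all multiples, over $\C(x)$, of a nonzero one among them, say $v$. A nonzero skew-symmetric matrix has rank at least $2$, so the components of $v$ have no common factor. Hence $v_a=c_av$ with constants $c_a$, not all zero. This gives $\sum c_aR_a=0$, against the linear independence of the entries in a row of $Y$. The claim follows.

By unique factorization we can now write $Y=h\,\ell\ell^T$, where $h$ is a form and $\ell$ is a vector of forms of one degree with no common factor. The entries of $Y$ are not all proportional, so $\ell$ is linear and $h$ is constant. Put $Ax=h^{1/2}\ell(x)$. Then $A\xi=\pm\xi'$.\hfill$\Box$

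\begin{prop}\label{nonsingular}
Theorem \ref{complex} holds when $Q$ is nonsingular.
\end{prop}

{\bf Proof.} Suppose first that $(n,d)\neq(2,4)$, and let $A$ be given by Proposition \ref{linear}. By (\ref{euler}), the critical value at $\xi$ is $(\frac12-\frac1d)q(\xi)$. So $q\circ A-q$ vanishes on $C_P$, and $A$ is orthogonal by Corollary \ref{vanish}. Every point of $C_P$ is critical for both $q/2-P$ and $q/2-Q\circ A$. Thus the forms $\partial_j(P-Q\circ A)$, of degree $d-1$, vanish on $C_P$. By the same corollary they are zero, so $P=Q\circ A$.

For $(n,d)=(2,4)$ we compute directly. On the unit circle, with $z=(x_1+ix_2)^2$, write
$$
P=a+bz+b'z^{-1}+cz^2+c'z^{-2}.
$$
The group $O(2,\C)$ acts by the substitutions $z\mapsto\lambda z^{\pm1}$. Put
$$
u=bb',\qquad v=cc',\qquad w=b^2c'+b'^2c.
$$
If $v=0$, then $P$ vanishes at an isotropic vector $e$, and $\nabla P(e)$ is a multiple of $e$. Then either $P$ is singular, or a nonzero multiple of $e$ is a critical point of $W$ with critical value $0$. So $v\neq0$ for every simple form.

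The moments determine $a$ and the constant terms of the powers of $P-a$. For the exponents $2,3,4,6$, these constant terms are
$$
2(u+v),\qquad 3w,\qquad 6(u+v)^2+12uv,
$$
$$
20(u^3+v^3)+150u^2v+180uv^2+15w^2.
$$
So $P$ and $Q$ have the same $a$, the same $w$ and the same unordered pair $\{u,v\}$. Suppose that their ordered pairs differ. Then $u\neq v$, and $uv\neq0$ since both forms are simple. But exchanging $u$ and $v$ changes the last expression by $\pm30uv(u-v)\neq0$. Hence $a,u,v,w$ agree.

We may normalize both forms so that $c=c'$ is the same square root of $v$. Then $bb'$ and $b^2+b'^2$ agree. So the pairs $(b,b')$ agree up to order and a common sign, and these changes are induced by $z\mapsto\pm z^{\pm1}$.\hfill$\Box$

\section{Singular forms via Borel transform}

For an arbitrary $Q\in V$, consider the series
$$
I_Q(t)=\sum_{k\geq0}\frac{m_k(Q)}{k!\,\Gamma(\frac n2+\frac{k(d-2)}2)}\;t^{\frac n2-1+\frac{k(d-2)}2}.
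$$
The formal Laplace transform $t^{a-1}/\Gamma(a)\mapsto\theta^a$ sends $I_Q$ to the series (\ref{moments}) for $Q$. It turns multiplication by $t$ into $\theta^2\partial_\theta$, and $\int_0^t$ into multiplication by $\theta$.

We recall the geometric meaning of $I_Q$ (\cite{Ma}; \cite{AGV}, Part III). Let $\delta(t)\subset\{W_Q=t\}$ be the cycle which vanishes at the origin. By the Morse lemma with parameters, it is defined for small $t\neq0$, locally uniformly in $Q$. The integral of $dx/dW_Q$ over $\delta(t)$ is $t^{n/2-1}$ times a holomorphic function of $(Q,t)$, and
$$
\int_{\delta(t)}\frac{dx}{dW_Q}=(2\pi)^{n/2}I_Q(t).
$$
Indeed, for real $Q$ and small $t>0$, the left side is the derivative of the volume of the component of $\{W_Q\leq t\}$ containing the origin. The equality then follows from Laplace's method, and it extends to complex $Q$ by holomorphy.

If $Q$ is nonsingular and $t$ is not a critical value, the projective closure of $\{W_Q=t\}$ is smooth and transverse to the hyperplane at infinity. So these hypersurfaces form a locally trivial fibration over the set of such pairs $(Q,t)$. Hence $I_Q(t)$ continues analytically, in both variables, along every path in this set. For fixed nonsingular $Q$, its branches span a finite-dimensional space. By the regularity theorem \cite{De}, they have moderate growth at the critical values and at infinity.

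\begin{lem}\label{branch}
Let $P$ be simple, and let $t_1\neq0$ be a critical value of $W_P$. Some branch of $I_P$ does not extend holomorphically to $t_1$.
\end{lem}

{\bf Proof.} Suppose that every branch extends. Let $f_1,\ldots,f_r$ be a basis of the span of the branches near $t_1$. These functions are holomorphic at $t_1$ and linearly independent. So there are integers $k_1<\cdots<k_r$ with $\det(f_b^{(k_a)}(t_1))\neq0$. Put $k=k_r+1$. By Cramer's rule there are functions $c_a$, holomorphic at $t_1$, such that
$$
f_b^{(k)}=\sum_ac_af_b^{(k_a)}\qquad(1\leq b\leq r).
$$
Each $c_a$ is a ratio of two determinants of moderate growth, which monodromy multiplies by the same constant. Thus $c_a$ is a rational function. Clearing denominators and moving the derivatives to the left, we obtain polynomials $a_j(t)$ with
$$
\sum_{j=0}^k\partial_t^j(a_jI_P)=0,\qquad a_k(t_1)\neq0.
$$
It follows that $\sum_j(\int_0^t)^{k-j}(a_jI_P)$ is a polynomial in $t$. Its formal Laplace transform is $Z_0(g)$, where
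$$
g=\sum_{j=0}^k\theta^{k-j}a_j(D)\cdot1\in G_0.
$$
So $Z_0(g)$ is a polynomial in $\theta$. If it were nonzero, $g$ would span a $D$-stable line in $G$, because $Z_0$ is injective. This contradicts Proposition \ref{irreducible}, as $\nu>1$. Hence $g=0$. Reducing modulo $\theta$ gives $a_k(W)=0$ in $J$, and so $a_k(t_1)=0$, a contradiction.\hfill$\Box$

\begin{prop}\label{singular}
If $P$ is simple and $Q\in V$ has the same moments as $P$, then $Q$ is nonsingular.
\end{prop}

{\bf Proof.} The singular forms are the zeros of the discriminant $\Disc$, which is an irreducible polynomial on $V$ \cite{GKZ}. Suppose that $\Disc(Q)=0$.

For nonsingular $R$, let $\chi_R$ be the monic polynomial of degree $\nu$ from the proof of Lemma \ref{dense}. If $\lambda^{d-2}=1/c$, then $W_{cR}(\lambda x)=\lambda^2W_R(x)$. So each coefficient of $\chi_R$, other than the leading one, is zero or homogeneous of negative degree in $R$. At least one of them, say $\Psi$, is nonzero, because simple forms exist. It cannot be a polynomial on $V$. Hence $\Psi=M/\Disc^e$, with $e\geq1$ and $M$ prime to $\Disc$.

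The closure of the graph of $\Psi$ in $V\times{\mathbb P}^1$ is the irreducible hypersurface $Mu_0=\Disc^eu_1$, which contains the point $(Q,\infty)$. So there is a holomorphic arc $s\mapsto Q_s$, with $Q_0=Q$, such that $Q_s$ is nonsingular for $s\neq0$ and $\Psi(Q_s)\to\infty$ as $s\to0$.

The $\nu$ roots of $\chi_{Q_s}$ are Puiseux series in $s$, and at least one of them tends to infinity. So the set $\Lambda$ of their finite limits has at most $\nu-1$ elements. It contains $0$. Therefore $W_P$ has a nonzero critical value $t_1\notin\Lambda$.

Let $\gamma$ be a path in $\C-\Lambda$ which starts at a sufficiently small $t_0>0$. For $\epsilon$ small and $0<|s|<\epsilon$, the critical values of $W_{Q_s}$ avoid a fixed neighborhood of $\gamma$. Thus $I_{Q_s}(t)$ continues along $\gamma$ as a holomorphic function of $(s,t)$, for $0<|s|<\epsilon$. It stays single-valued in $s$, since it is so near $t_0$. Expand it as a Laurent series in $s$. The coefficients of the negative powers vanish near $t_0$, hence all along $\gamma$. The constant coefficient is a continuation of $I_Q$ along $\gamma$.

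So $I_P=I_Q$ continues along every such path. Any branch of $I_P$ near $t_1$ can be reached by a path which avoids the finite set $\Lambda$. Therefore every branch extends holomorphically to $t_1$, in contradiction with Lemma \ref{branch}.\hfill$\Box$

\bigskip

Propositions \ref{nonsingular} and \ref{singular} together prove Theorem \ref{complex}. To pass to real forms we need the following remark.

\begin{lem}\label{stabilizer}
If $P$ is simple and $g\in O(n,\C)$ satisfies $P\circ g=P$, then $g=\pm1$.
\end{lem}

{\bf Proof.} The map $g$ permutes $C$ and preserves critical values, so $g\xi=\pm\xi$ for each $\xi\in C$. The entries of $(gx-x)(gx+x)^T$ are quadratic forms which vanish on $C$. By Corollary \ref{vanish} they vanish identically, so $g-1=0$ or $g+1=0$.\hfill$\Box$

\bigskip

{\bf Proof of Theorem \ref{real}.} Polar coordinates show that a nonzero real form $R$ of degree $e$ satisfies $\log m_{2k}(R)=ek\log k+O(k)$. So $Q$ has degree $d$. By Theorem \ref{complex}, $Q=P\circ A$ with $A\in O(n,\C)$. Conjugating gives $Q=P\circ\bar A$, so $\bar A=\pm A$ by Lemma \ref{stabilizer}. If $\bar A=-A$, the positive definite matrix $A^T\bar A$ would equal $-1$. Hence $A$ is real.\hfill$\Box$

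\bigskip

{\bf Proof of Corollary \ref{maps}.} By Theorem \ref{real}, $Q_1=P_1\circ A_0$ with $A_0\in O(n,\R)$. Fix $j\geq2$. The forms $P_1+sP_j$ and $Q_1+sQ_j$ have the same moments for all real $s$, and hence for all complex $s$. The first form is simple for all $s$ in a cofinite subset $S$ of $\C$. By Theorem \ref{complex}, for each $s\in S$ there is $A\in O(n,\C)$ with
$$
(P_1+sP_j)\circ A=Q_1+sQ_j.
$$
The set $\mathcal A$ of all such $A$, for all $s\in S$, is constructible. We claim that it is bounded.

Dividing by $(1+|s|^2)^{1/2}$, write the equation as $R\circ A=R'$. Here $R'$ is bounded, and $R$ lies in a compact set of forms whose gradients vanish at no isotropic vector. Let $\lambda$ be the operator norm of $A$, and choose unit vectors $u,v\in\C^n$ with $Au=\lambda v$. Since $A$ is orthogonal,
$$
q(v)=\lambda^{-2}q(u),\qquad\nabla R(v)=\lambda^{1-d}A\,\nabla R'(u)=O(\lambda^{2-d}).
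$$
If $\lambda$ were unbounded, a limit of the vectors $v$ would be an isotropic zero of the gradient of a limit of the forms $R$. This proves the claim.

A bounded constructible subset of a complex affine space is finite. So one $A\in\mathcal A$ serves for two values of $s$, which gives $Q_1=P_1\circ A$ and $Q_j=P_j\circ A$. By Lemma \ref{stabilizer}, $A=\pm A_0$, and the minus sign can occur only if $d$ is even. Thus $Q_j=P_j\circ A_0$.

Finally, the vanishing of the gradient at a given nonzero vector imposes $n$ independent linear conditions on a form, while the isotropic lines form a projective variety of dimension $n-2$. So the forms whose gradient has an isotropic zero make up a closed cone of codimension at least $2$, and a general pencil avoids it. This proves the last assertion.\hfill$\Box$

\section{Degenerate forms with the same law}

Nonsingularity alone is not enough in Theorem \ref{real}. For every $d\geq3$, the binary forms
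$$
\mathrm{Re}\,(x_1+ix_2)^d\qquad\mbox{and}\qquad(x_1^2+x_2^2)\,\mathrm{Re}\,(x_1+ix_2)^{d-2}
$$
are nonsingular and have the same law, as one sees in polar coordinates. They are inequivalent, since only the first is harmonic. To obtain continuous families we use isospectral pencils of matrices, a device borrowed from the work of Gordon and Wilson \cite{GW} on isospectral metrics.

\bigskip

{\bf Proof of Theorem \ref{families}.} For $0\leq\alpha\leq\frac12$, consider the Hermitian matrices
$$
A_1=\begin{pmatrix}1&0&0\\0&0&0\\0&0&-1\end{pmatrix},\qquad
A_2=\begin{pmatrix}0&\sqrt\alpha&i\sqrt{1-2\alpha}\\ \sqrt\alpha&0&\sqrt\alpha\\-i\sqrt{1-2\alpha}&\sqrt\alpha&0\end{pmatrix}.
$$
Expanding the determinant gives
$$
\det(\lambda-s_1A_1-s_2A_2)=\lambda^3-(s_1^2+s_2^2)\lambda,
$$
which does not depend on $\alpha$. On $\C^3\times\R^2=\R^8$, define the real form of degree $d$
$$
P_\alpha(y,z)=z_1^{d-2}\,\bar y^TA_1y+z_2^{d-2}\,\bar y^TA_2y.
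$$
For fixed $z$ this is a Hermitian form in $y$ whose eigenvalues do not depend on $\alpha$. The Gaussian measure on $\C^3$ is invariant under the unitary group. So the law of $P_\alpha$ does not depend on $\alpha$.

To distinguish these forms, attach to each form $P$ the quadratic form
$$
\sum_{j_1,\ldots,j_{d-1}}(\partial_{j_1}\cdots\partial_{j_{d-1}}P)^2.
$$
This construction commutes with orthogonal transformations, so the trace of the square of the matrix of this quadratic form is an orthogonal invariant of $P$. For $P_\alpha$ the quadratic form is
$$
\kappa\,\bar y^T(A_1^2+A_2^2)y+M(z).
$$
Here $\kappa>0$ depends only on $d$. The form $M$ depends only on $d$ and on the traces $\tr(A_aA_b)$, which are independent of $\alpha$. We have $\tr A_1^4=\tr A_2^4=2$ and $\tr(A_1^2A_2^2)=2-2\alpha$. Hence
$$
\tr\big((A_1^2+A_2^2)^2\big)=8-4\alpha,
$$
and the invariant is strictly decreasing in $\alpha$. This proves the theorem for $n=8$. For $n>8$, regard $P_\alpha$ as a form in $n$ variables. This changes neither its law nor the invariant.\hfill$\Box$

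\end{document}
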